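\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Def}[1]{\textbf{#1}}

\begin{document}

\title[Pivot rules that see only the improving edges]{Exponential Lower Bounds for All Pivot Rules\\ That See Only the Improving Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

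\begin{abstract}
We prove an exponential lower bound for every deterministic memory-less pivot rule that chooses its step by inspecting the improving edges at the current vertex. The rule may be an arbitrary function of the improving edge vectors, their reduced costs, and the order of their indices. For $d\ge14$ and $n\ge2d^2$, every such rule takes at least $\lfloor n/d^2\rfloor^{\lfloor d/7\rfloor}$ steps on some linear program with $d$ variables and $n$ inequalities. For $n\ge d^3$ this is optimal up to the constant in the exponent.

The class contains the rules of Dantzig and Bland, greatest improvement, steepest edge in any norm, and all normalized-weight pivot rules whose weight and normalization do not depend on the polytope. We construct a single polytope with an exponentially long path along which, after a projection, only $O(d)$ different sets of improving edges occur. Gallai's theorem from Ramsey theory then yields, for each rule, a linear image of this polytope on which the rule follows the path.
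\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A\in\Q^{n\times d}$, $b\in\Q^n$, $c\in\Q^d$, and suppose that the linear program (LP)
\[
\begin{array}{ll}
\max & c^tx\\
\text{s.t.} & Ax\le b
\end{array}
\]
has a $d$-dimensional polytope $P$ as its feasible region. The simplex method walks along edges of $P$ on which $c$ increases, and a \emph{pivot rule} decides which of these \emph{improving} edges is taken. Beginning with Klee and Minty~\cite{KM}, one rule after another has been shown to produce exponentially long walks, each time on a polytope built for the purpose~\cite{AC,GS,Jer,Mur}.

Black, De Loera, L\"utjeharms, and Sanyal~\cite{BDLS} proposed to study whole families of rules at once. They call a rule \emph{memory-less} if its choice at a vertex does not depend on how the vertex was reached. Their central example is the \emph{normalized-weight rule} (NW-rule) with weight $w\in\R^d$ and normalization $\eta:\R^d\to\R$. It moves from $v$ to the improving neighbor $v'$ that maximizes
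\begin{equation}\label{eqn:NW}
\frac{w^t(v'-v)}{\eta(v'-v)}\,.
\end{equation}
They prove that NW-rules can imitate every memory-less rule on a perturbation of a simple polytope, provided that $\eta$ is chosen with knowledge of the whole LP. A rule that one intends to run is specified before the polytope is known. This leads to the question that we answer here.

\begin{center}
\it Is there a choice of $w$ and $\eta$, or any other way of comparing\\ the improving edges at a vertex, that avoids exponentially long walks?
\end{center}

Write $s_h$ for the slack of the $h$-th inequality. A vertex $v$ is \Def{simple} if exactly $d$ inequalities are tight at $v$. Along each edge $[v,v']$ exactly one of them, say $h$, becomes slack. We say that the edge \Def{leaves} $h$. Its \Def{reduced cost} is $c^t(v'-v)/s_h(v')$.

\begin{defn}\label{def:rule}
Let $v$ be a simple vertex that is not optimal. Let $v_1',\dots,v_s'$ be its improving neighbors, sorted by the index of the inequality that is left, and let $\gamma_1,\dots,\gamma_s$ be the reduced costs. An \Def{edge-choice rule} moves from $v$ to $v_i'$, where $i$ is a function of $d$, $n$, $c$, and the list
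\[
\big((v_1'-v,\gamma_1),\dots,(v_s'-v,\gamma_s)\big)\,.
\]
\end{defn}

Nothing is assumed about this function. It need not be continuous, measurable, or computable, and it need not select the maximizer of any score. Our main result is that all such rules are exponential.

\begin{theorem}\label{thm:main}
Let $d\ge14$, $n\ge2d^2$, and $c\in\Q^d\setminus\{0\}$. For every edge-choice rule there is a $d$-polytope, given by $n$ rational inequalities, and a starting vertex from which the rule takes at least
\[
\big\lfloor n/d^2\big\rfloor^{\lfloor d/7\rfloor}
\]
steps to maximize $c$. Every vertex that it visits is simple and lies on no edge on which $c$ is constant.
\end{theorem}

For $n=2d^2$ the bound is $2^{\lfloor d/7\rfloor}$. For $n\ge d^3$ it is $n^{\Omega(d)}$, and $P$ has at most $n^d$ vertices. In this range every edge-choice rule is, up to the constant in the exponent, as slow as a pivot rule can be. The NW-rules are a special case.

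\begin{cor}\label{cor:NW}
Let the weight $w$ and the normalization $\eta$ depend arbitrarily on $d$, $n$, and $c$, but not on $P$, and break ties in~\eqref{eqn:NW} by index. For $d\ge14$ and $n\ge2d^2$, the resulting NW-rule takes at least $\lfloor n/d^2\rfloor^{\lfloor d/7\rfloor}$ steps on some LP with $d$ variables and $n$ inequalities.
\end{cor}

These bounds are not caused by large distances in the graph of $P$. From every vertex there is a monotone path of length $n^{O(\log d)}$ to the optimum~\cite{Kal,KK}, and in fixed dimension the diameter is linear in $n$~\cite{Lar}. OpenAI has announced a disproof of the polynomial Hirsch conjecture (see the account in~\cite[Sect.~1]{CW}), which would make every pivot rule superpolynomial. We do not use it. By the two upper bounds just quoted, no diameter bound can give an exponential number of steps, or a superlinear number in fixed dimension.

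Several earlier results treat more than one rule. Amenta and Ziegler~\cite{AZ} explain the classical examples as deformed products, and Disser and Mosis~\cite{DM} give a common worst case for three classical rules. The two results closest to ours are the following. Black~\cite{Black} proves Corollary~\ref{cor:NW} in the case that $w=c$ and $\eta$ is a norm, with $2^d-1$ steps on a combinatorial cube. Disser, Loho, Maat, and Mosis~\cite{DLMM} prove a bound of $\Omega(2^{\sqrt N})$, for input size $N$, for deterministic memory-less rules that know only how the improving edges are \emph{ordered} by index, by reduced cost, and by improvement. Both classes consist of edge-choice rules. Theorem~\ref{thm:main} lets the rule see the edge vectors themselves and process them in any way. In other directions, \cite{Black} and~\cite{BX} treat shadow rules whose weight may depend on $P$, and \cite{DLMM} also treats index-based rules with memory. Those results are not implied by ours.

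The proof separates the geometry from the rule by means of the following notion.

\begin{defn}\label{def:graded}
Let $P\subset\R^d$ be a polyhedron given by a system of inequalities, let $\pi:\R^d\to\R^K$ be a surjective rational linear map, and let $\tau=\pi_1+\dots+\pi_K$ be the objective. An edge from $v$ to $v'$ has \Def{type} $j$ if $\pi(v'-v)=e_j$. A path $v_0,\dots,v_N$ of simple vertices is \Def{graded} if the following hold.
\begin{enumerate}[\rm(G1)]
\item For each $i<N$ there is a $j$ such that the improving edges at $v_i$ are bounded and consist of one edge of each of the types $j,j+1,\dots,K$. The edge of type $j$ leads to $v_{i+1}$.
\item On all other edges and rays at $v_0,\dots,v_N$, the objective $\tau$ strictly decreases.
\end{enumerate}
The path is \Def{uniform} if any two of these improving edges that leave the same inequality have the same type and the same reduced cost.
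\end{defn}

Every rule can be made to follow a uniform graded path, and such paths can be very long.

\begin{theorem}\label{thm:transfer}
Let $P\subset\R^d$ be a rational polytope with a uniform graded path and let $c\in\Q^d\setminus\{0\}$. For every edge-choice rule there is a map $\Phi\in\mathrm{GL}_d(\Q)$ such that, after reordering and rescaling the inequalities of $\Phi(P)$, the rule follows the image of the path when it maximizes $c$.
\end{theorem}

\begin{theorem}\label{thm:graded}
For $d\ge14$ and $m\ge2$ there is a $d$-polytope, given by at most $md^2$ rational inequalities, that has a uniform graded path of length at least $m^{\lfloor d/7\rfloor}$.
\end{theorem}

Thus one polytope, up to linear isomorphism, is bad for all edge-choice rules. Adapting a fixed polytope to a rule by a linear map is an idea that also appears in~\cite{Black}. Using Ramsey theory to make an arbitrary algorithm behave uniformly goes back at least to Yao~\cite{Yao}. As in~\cite{KM,AZ}, the length of our path comes from traversing a smaller instance repeatedly. The difficulty is to do so while prescribing the projections of \emph{all} improving edges.

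We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:LPs}. Section~\ref{sec:networks} sets up the induction for Theorem~\ref{thm:graded}, and Section~\ref{sec:constructions} carries it out. Section~\ref{sec:questions} describes the limits of the result.

\section{LPs, pivot rules, and graded paths}\label{sec:LPs}

We write $[r]=\{1,\dots,r\}$, $\1_J=\sum_{j\in J}e_j$, and $\1$ for the all-ones vector. In the notation of Definition~\ref{def:rule}, with $z_i=v_i'-v$, the following are edge-choice rules:
\begin{itemize}
\item \Def{Bland}: choose $i=1$;
\item \Def{Dantzig}: maximize $\gamma_i$;
\item \Def{greatest improvement}: maximize $c^tz_i$;
\item \Def{steepest edge}: maximize $c^tz_i/\|z_i\|$ for any norm on $\R^d$;
\item \Def{max-slope}: maximize $w^tz_i/c^tz_i$ for a fixed $w$.
\end{itemize}
Ties may be broken by any function of the list. The class also contains rules that compare edges with each other. Examples are taking the edge of median slope, or the edge that makes the smallest angle with $z_1+\dots+z_s$.

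\begin{remark}\label{rem:shortcuts}
A long path must pass by many improving edges that it does not take. For a simple vertex $v$, let $I(v)$ be the set of inequalities left by improving edges. No point of $P$ at which all of $I(v)$ is tight is better than $v$. So the sets $I(v)$ along a monotone path are distinct, and a graded path with $K$ types has at most $\sum_{j\le K}\binom nj$ vertices. Our task is therefore to make the rule decline these shortcuts.
\end{remark}

The only outside result that we need is the multidimensional van der Waerden theorem. It is usually stated for $\Z^N$, and the following form is obtained by clearing denominators.

\begin{theorem}[{Gallai; see~\cite[Ch.~2]{GRS}}]\label{thm:gallai}
If $\Q^N$ is colored with finitely many colors and $F\subset\Q^N$ is finite, then there are $x\in\Q^N$ and a rational $\lambda>0$ such that $x+\lambda F$ is monochromatic.
\end{theorem}

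\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
After applying a rational linear isomorphism to $P$ we may assume that $\tau(x)=c^tx$. Let $W=\ker\pi\cap\Q^d$ and choose $g_1,\dots,g_K\in\Q^d$ with $\pi(g_j)=e_j$. An improving edge of type $j$ at a vertex of the path has a vector of the form $g_j+w$ with $w\in W$. Let $F\subset W$ be the finite set of all $w$ that occur, for all types.

We color $W^K$ by permutations of $[K]$. Given $(w_1,\dots,w_K)$, consider the list
\begin{equation}\label{eqn:list}
\big((g_1+w_1,1),\dots,(g_K+w_K,1)\big)\,.
\end{equation}
Its vectors are linearly independent and improving. Let the rule choose an entry, delete this entry, and repeat with the shorter list until nothing is left. The color is the permutation $\sigma$ for which the $j$-th deleted entry had position $\sigma(j)$ in~\eqref{eqn:list}. By Theorem~\ref{thm:gallai} there are $w_1^0,\dots,w_K^0\in W$ and $\lambda>0$ such that all of $(w_1^0,\dots,w_K^0)+\lambda F^K$ has one color $\sigma$. Define
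\[
\Phi(g_j)=g_{\sigma(j)}+w^0_{\sigma(j)}\quad\text{for }j\in[K],\qquad \Phi(w)=\lambda w\quad\text{for }w\in W.
\]
Then $\Phi$ is invertible and $\tau\circ\Phi=\tau$. The inequalities $s_h\circ\Phi^{-1}\ge0$ describe $\Phi(P)$, and $\Phi$ preserves improving edges and reduced costs.

Since the path is uniform, we can rescale the inequalities so that all improving edges along it have reduced cost $1$. For the same reason we can order them so that those left by edges of type $j$ precede those left by edges of type $j'$ whenever $\sigma(j)<\sigma(j')$.

Now consider a vertex $v_i$ whose improving edges are $g_l+w_l$ for $l=j,\dots,K$. At $\Phi(v_i)$ the rule sees the vectors $g_{\sigma(l)}+w^0_{\sigma(l)}+\lambda w_l$, sorted by $\sigma(l)$, each with reduced cost $1$. Choose $w_1,\dots,w_{j-1}\in F$ arbitrarily. The tuple that has $w^0_{\sigma(l)}+\lambda w_l$ in position $\sigma(l)$, for all $l\in[K]$, has color $\sigma$. After $j-1$ deletions its list is exactly the list seen at $\Phi(v_i)$, and the next deleted entry is the one with $l=j$. Hence the rule moves to $\Phi(v_{i+1})$.
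\end{proof}

\begin{remark}
The argument does not rely on ties among improvements or among reduced costs. One may replace the $j$-th entry of~\eqref{eqn:list} by $((1+j\varepsilon)g_j+w_j,\,j)$, and adjust $\Phi$ and the scaling accordingly. Then $\tau\circ\Phi=\sum_j(1+\sigma(j)\varepsilon)\pi_j$. By (G2) this orients all edges at the path as $\tau$ does if $\varepsilon>0$ is small.
\end{remark}

\section{Networks and courses}\label{sec:networks}

A \Def{network} of rank $r$ has \Def{inputs} $t=(t_1,\dots,t_r)$ and an ordered list of \Def{variables} $x_1,\dots,x_D$. Each $x_a$ comes with a nonempty finite set of \Def{bounds}, which are rational affine functions $f$ of $t,x_1,\dots,x_{a-1}$. The inequalities $x_a\ge f$ define a polyhedron in $\R^{r+D}$, and we identify each bound with its inequality. The \Def{lift} of $t\in\R^r$ is the point $\hat t$ of this polyhedron obtained by setting each variable in turn to the largest of its bounds. We always take $\pi(t,x)=t$, so that $\tau=t_1+\dots+t_r$.

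For an input $u$ and numbers $\theta_1<\dots<\theta_k$, a variable \Def{with kinks at} $\theta_1,\dots,\theta_k$ is one whose bounds are the $k+1$ functions $\sum_{i\le j}(u-\theta_i)$, $0\le j\le k$. Its lifted value is $\sum_i\max(u-\theta_i,0)$. Two of its bounds are tight when $u$ is a kink, and otherwise one is tight.

\begin{defn}
A \Def{round} in a network is a path of simple vertices, with at least one edge, together with a set $H$ of inequalities that are tight at all its vertices. We require (G1) and (G2), with $K=r$, for the edges and rays in the face defined by $H$, that is, for those that do not leave an inequality of $H$. The \Def{improving edges of the round} are the improving edges in this face at the vertices of the path. Their endpoints are the \Def{points of the round}.
\end{defn}

An edge of type $r$ between two simple vertices is a round, with $H$ the set of inequalities tight on it. We use the following standard fact to recognize such edges.

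\begin{lemma}\label{lem:adjacent}
Let $v$ be a simple vertex of a polyhedron in $\R^d$. Let $v'\ne v$ be a point of the polyhedron at which exactly $d$ inequalities are tight, $d-1$ of which are tight at $v$. Then $v'$ is a simple vertex adjacent to $v$.
\end{lemma}

\begin{proof}
The $d-1$ common inequalities define an edge or ray through $v$ and $v'$. The remaining inequality is tight at $v'$ and, as $v'\neq v$, not at $v$. So $v'$ is the other endpoint.
\end{proof}

Cubes provide a second kind of round.

\begin{lemma}\label{lem:sweep}
Let $Q=\beta+[0,1]^r$. Let $H$ consist of one bound for each variable, and let a further bound $h_G$ be given for each facet $G$ of $Q$. Suppose that the bounds tight at the lift of any corner of $Q$ are exactly those in $H$ and the $h_G$ for which $G$ contains this corner. Then the lifts of
\[
\beta,\quad \beta+e_1,\quad \beta+e_1+e_2,\quad\dots,\quad\beta+\1
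\]
form a round with set $H$, the \Def{sweep} of $Q$. Its improving edges leave only the $h_G$ with $\beta\in G$. Two of them that leave the same inequality have the same type and reduced cost.
\end{lemma}

\begin{proof}
The inequalities in $H$, taken as equations, define an affine subspace that $\pi$ maps isomorphically onto $\R^r$. On this subspace every slack is an affine function of $t$ that is nonnegative at the corners of $Q$. The slack of $h_G$ is a positive multiple of the distance to $G$. Hence $\pi$ identifies the face defined by $H$ with $Q$. The corners are simple vertices, and all claims can be read off from the cube.
\end{proof}

The objects of our induction are concatenations of rounds whose two ends have a standard form.

\begin{defn}
A \Def{course} of rank $r$ consists of a network of rank $r$, points $\alpha,\omega\in\Z^r$, and rounds $R_1,\dots,R_q$ whose paths concatenate to a path from $\hat\alpha$ to $\hat\omega$. We require the following.
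\begin{enumerate}[\rm(C1)]
\item Any two improving edges of the rounds that leave the same inequality have the same type and reduced cost. None of them leaves an inequality that is tight at the last vertex.
\item The variables form four consecutive groups: the \Def{clocks}, $r$ \Def{holders}, $r$ \Def{spares} $p_1,\dots,p_r$, and the rest. The bounds of holders and spares involve only inputs and clocks. Clocks and holders are called \Def{early}, and all other variables are \Def{late}.
\item There is a set $H^+$ consisting of one bound for each early variable, and there are further bounds $h_1^+,\dots,h_r^+$ of early variables, with the following property. For all $J\subseteq[r]$, the bounds of early variables that are tight at the lift of $\omega+\1_J$ are those in $H^+$ and the $h_j^+$ with $j\notin J$. The same holds for the points $\alpha-\1_J$ with suitable $H^-$ and $h_1^-,\dots,h_r^-$.
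\end{enumerate}
\end{defn}

Since $\hat\alpha$ and $\hat\omega$ are simple, (C3) implies that each late variable has exactly one tight bound at these two vertices.

\begin{example}\label{ex:base}
Take one input, a holder with kinks at $0,1,\dots,m$, and a spare with the single bound $0$. The lifts of $0,1,\dots,m$ form a course of rank $1$ in which each edge is a round. It has $2$ variables, $m+3$ inequalities, $m$ rounds, and length $m$.
\end{example}

\section{Two constructions: Proof of Theorems~\ref{thm:graded} and~\ref{thm:main}}\label{sec:constructions}

The first construction turns a course into a single round of the next rank. The second repeats this round $m$ times and produces a course again.

\subsection{Masking}

A round places no condition on the edges that leave its set $H$. We make all of them decreasing, at the price of one improving edge of a new type.

\begin{prop}\label{prop:mask}
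Consider a course of rank $r$ with $q$ rounds from $\hat\alpha$ to $\hat\omega$, and let $\ell=3q+1$. One can add an input $u=t_{r+1}$ and, at the end of the list, two variables $y,y'$ with $3q+3$ bounds in total, so that the resulting network $\M$ has a round $R$ from the lift of $(\alpha,1)$ to the lift of $(\omega,\ell)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $R$ is longer than the course, its set $H$ consists of the single inequality $y'\ge0$, and all its points satisfy $1\le u\le\ell$.
\item $R$ satisfies {\rm(C1)}.
\item The same inequalities are tight at the lifts of $(\alpha,0)$ and $(\alpha,-1)$, namely all but one of those tight at the first vertex of $R$. The same holds for $(\omega,\ell+1)$, $(\omega,\ell+2)$ and the last vertex of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R_i$ run from $w_{i-1}$ to $w_i$ and have the set $H_i$. Put $S_i=\sum_{h\in H_i}s_h$, and let $\bar S_i$ be the linear part of $S_i$. Then $S_i$ is nonnegative on the polyhedron and vanishes at the points of $R_i$. If $z$ is the direction of an edge or ray that starts at a vertex of the path of $R_i$ and leaves an inequality of $H_i$, then $\bar S_i(z)>0$. Choose a rational $C>0$ such that
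\begin{equation}\label{eqn:C}
\tau(z)<C\,\bar S_i(z)
\end{equation}
for all such $i$ and $z$.

\smallskip\noindent\emph{The variable $y$.}
For $i\in[q]$ and $k\in\{3i-2,3i-1,3i\}$ let $\varphi_k=u-k+CS_i$. The bounds of $y$ are
\[
f_k=\sum_{j=1}^k\varepsilon^j\varphi_j\qquad(0\le k\le3q)
\]
for a small rational $\varepsilon>0$. By a \emph{test pair} we mean a pair $(v,3i-2)$ or $(v,3i-1)$ with $v$ a point of $R_i$, or a pair $(w_i,3i)$. At a test pair $(v,u)=(v,k)$ we have $\varphi_j>0$ for $j<k$ and $\varphi_k=0$. If $k<3q$, then also $\varphi_{k+1}=-1$; for $k=3i$ this uses $S_{i+1}(w_i)=0$. There are finitely many test pairs, so for small $\varepsilon$ the largest bounds at $(v,k)$ are exactly $f_{k-1}$ and $f_k$. Likewise $\varphi_1<0$ at $(w_0,0)$ and $(w_0,-1)$, so for small $\varepsilon$ the only largest bound there is $f_0$. At $(w_q,u)$ with $u\ge\ell$ all $\varphi_j$ are positive, and the only largest bound is $f_{3q}$. We regard each of these pairs as a point by giving $y$ the value of its largest bound.

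\smallskip\noindent\emph{The variable $y'$.}
From now on $\tau$ includes the summand $u$. Let $\tau^*$ be its value at $(w_q,\ell)$. Let $S$ be the sum of $y-f_{3q}$ and the slacks of the inequalities that are tight at $w_q$. The bounds of $y'$ are $0$ and
\[
\varphi=\tau-\tau^*+\varepsilon'S
\]
for a small rational $\varepsilon'>0$. No point of any $R_i$ is better than $w_q$. Hence $\tau\le\tau^*-1$ at all test pairs and at $(w_0,0)$ and $(w_0,-1)$. For small $\varepsilon'$ we thus have $\varphi<0$ at these points, and we put $y'=0$ there. At $(w_q,u)$ with $u\ge\ell$ we have $\varphi=u-\ell$. This proves (c): the inequality missing at the start is $y\ge f_1$, and the one missing at the end is $y'\ge0$.

\smallskip\noindent\emph{The round.}
For $i=1,\dots,q$, the path of $R$ follows $R_i$ with $u=3i-2$. It then stays at $w_i$ and raises $u$ to $3i+1$ in three unit steps. Consider a vertex $(v,k)$ of this path with $k\in\{3i-2,3i-1,3i\}$. The tight inequalities are those tight at $v$, together with $y\ge f_{k-1}$, $y\ge f_k$, and $y'\ge0$. So the vertex is simple. In the face $y'=0$ it has the following edges.
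\begin{itemize}
\item The edge leaving $y\ge f_{k-1}$ fixes $v$ and raises $u$. It ends at $(v,k+1)$, which is a test pair or the last vertex. There $y\ge f_{k+1}$ or $y'\ge\varphi$ becomes tight. So this edge has type $r+1$, and its reduced cost is $\varepsilon^{-k}$.
\item The edge leaving $y\ge f_k$ fixes $v$ and lowers $u$, so it is decreasing.
\item An edge leaving an old inequality $h$ moves $v$ in the old edge direction $z$. It preserves $\varphi_k=0$, so $u$ changes at the rate $-C\bar S_i(z)$. If $h\in H_i$, the edge is decreasing by~\eqref{eqn:C}. If $h\notin H_i$, then $u$ is constant, and the edge is improving or decreasing exactly as in $R_i$. If it is improving, then $v\ne w_i$ and $k=3i-2$. Its old endpoint $v'$ gives a test pair $(v',k)$, so the edge ends there and keeps its type and reduced cost.
\end{itemize}
Thus the improving edges at $(v,k)$ are those of $R_i$ at $v$, if there are any, and one edge of type $r+1$. The path takes the one of least type.

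The last vertex $(w_q,\ell)$ is simple by Lemma~\ref{lem:adjacent}. Its edges in the face $y'=0$ are decreasing: along the edge leaving $y'\ge\varphi$ we have $S=0$ and $\varphi<0$, and along the others we have $\varphi=0$ and $S>0$. So $R$ is a round, and (a) holds. Finally, (b) follows from (C1) for the course and from the list above, since no improving edge of $R$ leaves $y\ge f_{3q}$ or a bound of $y'$.
\end{proof}

\subsection{Repetition}

We now traverse $m$ translates of $R$ and use the same inequalities for all of them. To this end the inequalities of $\M$ are shifted between two consecutive traversals, during one step in which none of them is tight. Before this step all variables are moved onto temporary bounds, which we call tents, and afterwards they are moved back.

\begin{prop}\label{prop:repeat}
Let $m\ge2$. Given a course of rank $r$ with $6r-4$ variables and at most $12rm$ rounds, there is a course of rank $r+1$ with $6r+2$ variables and at most $12(r+1)m$ rounds. It is at least $m$ times as long and has at most $58rm$ additional inequalities.
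\end{prop}

\begin{proof}
Let $\M$, $R$, and $\ell$ be as in Proposition~\ref{prop:mask}. Let $x_1,\dots,x_D$ be the variables of $\M$, so that $D=6r-2$, $x_{D-1}=y$, and $x_D=y'$. The first $E$ of them are early, and we call all others late. From now on $t$ denotes the first $r$ inputs and $u$ the last one.

\smallskip\noindent\emph{The timetable.}
Put $T=\ell+2D+10$ and $\Delta=\omega-\alpha+2\cdot\1$. For $i=0,\dots,m$ put
\[
\mu_i=iT-D-5,\qquad \beta^i=\alpha-\1+i\Delta=\omega+\1+(i-1)\Delta\,.
\]
\emph{Transition $i$} consists of the values $u=\mu_i-\delta$ (its left half) and $u=\mu_i+1+\delta$ (its right half) for $\delta=0,\dots,D+5$. We call $\delta$ the \emph{radius} of $u$. The two values of radius $D+5$ are $(i-1)T+\ell$ and $iT+1$. Let
\[
\delta_a=a+2\quad\text{for }a\le E,\qquad \delta_a=a+4\quad\text{for }a>E.
\]
The \emph{window} of $x_a$ in transition $i$ is the closed interval between the two values of radius $\delta_a$. The radii $1$, $2$, $E+3$, $E+4$ are called \emph{free}. Each of the radii $1,\dots,D+4$ is either free or equal to exactly one $\delta_a$.

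We prescribe the inputs along the new path. In transition $i$, the input $u$ increases in unit steps, and $t$ moves only twice. The path starts with $t=\beta^i-\1$. On reaching radius $E+4$ on the left it sweeps the cube
\[
\big(\beta^i-\1+[0,1]^r\big)\times[\mu_i-E-4,\ \mu_i-E-3]
\]
in the order of Lemma~\ref{lem:sweep}. It continues with $t=\beta^i$. On reaching radius $E+3$ on the right it sweeps
\[
\big(\beta^i+[0,1]^r\big)\times[\mu_i+E+4,\ \mu_i+E+5]\,,
\]
and it finishes with $t=\beta^i+\1$. Between transitions $i$ and $i+1$ the path follows $R$, translated by $(i\Delta,iT)$. These pieces fit together by the choice of $\Delta$ and $T$. We keep only the part from
\[
\alpha'=(\beta^0,\mu_0+3)\qquad\text{to}\qquad\omega'=(\beta^m,\mu_m-2)\,.
\]
Both ends have radius $2$, and the path contains $m$ translates of $R$.

\smallskip\noindent\emph{The network.}
We add four variables, which for now are placed at the front of the list:
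\begin{itemize}
\item $\xi$, with kinks at $u=\mu_0,\dots,\mu_m$;
\item $\xi'$, with kinks at $u=\mu_0+1,\dots,\mu_m+1$;
\item $\zeta$, with kinks at all values of free radius in $[\mu_0+3,\mu_m-2]$;
\item $\zeta'$, with the single bound $0$.
\end{itemize}
Let $o=\xi-\xi'-1$. At a lift with $\mu_i+1\le u\le\mu_{i+1}$ we have $o=i$. In every bound of $\M$ we replace $(t,u)$ by the \emph{local coordinates}
\[
(\tilde t,\tilde u)=(t-o\Delta,\ u-oT)\,,
\]
and we call the resulting bounds \emph{old}. At radius $\delta$ in the left half of a transition we have $\tilde u=\ell+D+5-\delta$, and $\tilde t$ equals $\omega$ before the sweep and $\omega+\1$ after it. In the right half we have $\tilde u=1-(D+5-\delta)$, and $\tilde t$ equals $\alpha-\1$ before the sweep and $\alpha$ after it. None of this depends on $i$.

Fix $a$ and $i$, and let $\theta^-<\theta^+$ be the ends of the window of $x_a$ in transition $i$. Let $\nu_a^\pm$ be the value of $x_a$ at the lift, in $\M$, of the local coordinates that the timetable prescribes at $u=\theta^\pm$. These two numbers do not depend on $i$. Let $\lambda(u)$ be the affine function with
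\[
\lambda(\theta^-)=\nu_a^-,\qquad
\lambda(\theta^+)=\begin{cases}\nu_a^+-1&\text{if $x_a$ is a spare,}\\ \nu_a^+&\text{otherwise.}\end{cases}
\]
Let $\chi(u)$ be the affine function that agrees with the lifted value of $\xi$ at $\theta^-$ and $\theta^+$. We give $x_a$ the new bound
\[
\psi_{a,i}=\lambda(u)+C_a\big(\chi(u)-\xi\big)\,,
\]
with a rational constant $C_a$ to be chosen. If $x_a$ is the spare $p_j$, we also give it the bound $\psi_{a,i}+t_j-\beta^i_j$. These new bounds are the \emph{tents} of $x_a$. At lifts, $\chi(u)-\xi$ is a concave function of $u$. It vanishes at $\theta^\pm$, is positive between them, and is negative outside the window. Inside the window it depends only on $a$ and $u-\mu_i$.

\smallskip\noindent\emph{The constants.}
A \emph{test point} is a point $(t,u)$ of the path within a transition, a corner of a swept cube, or one of the points $\alpha'-\1_J$ and $\omega'+\1_J$ with $J\subseteq[r+1]$. A \emph{copied point} is obtained from a point of $R$ by adding $(i\Delta,iT)$ to its inputs, for some $0\le i<m$, and giving $\xi,\xi',\zeta,\zeta'$ their lifted values. Choose $C_1,\dots,C_D$, in this order, so large that the following hold.
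\begin{enumerate}[\rm(i)]
\item At the lift of a test point, a tent of $x_a$ is larger than all old bounds of $x_a$ if $u$ lies in the interior of its window. It is smaller than all of them if $u$ lies outside its window.
\item At a copied point, every tent of $x_a$ is smaller than $x_a$.
\end{enumerate}
This is possible. There are finitely many points to consider, and the values of the old bounds of $x_a$ at a lift depend only on $C_1,\dots,C_{a-1}$. Moreover, by Proposition~\ref{prop:mask}(a) the copied points lie outside all windows.

Consider the lift of a test point of radius $\delta$ in transition $i$. Since $\delta_a$ increases with $a$, induction on $a$ gives the following description.
\begin{enumerate}[\rm(T1)]
\item If $\delta_a\le\delta$, then $x_a$ has the same value and the same tight old bounds as at the lift of $(\tilde t,\tilde u)$ in $\M$. If $\delta_a<\delta$, then no tent of $x_a$ is tight. If $\delta_a=\delta$, then exactly one is.
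\item If $\delta_a>\delta$, then only tents of transition $i$ are tight for $x_a$. For the spare $p_j$, the first tent is tight if and only if $t_j\le\beta^i_j$, and the second if and only if $t_j\ge\beta^i_j$.
\end{enumerate}
For the case $\delta_a=\delta$, note that this radius is not free, so the test point lies on the path. For a spare $p_j$ we then have $t_j-\beta_j^i=-1$ on the left and $+1$ on the right. The function $\lambda$ was chosen so that the larger tent equals $\nu_a^\pm$.

\smallskip\noindent\emph{The translates of $R$ are rounds.}
None of $\xi,\xi',\zeta$ has a kink in $[iT+1,iT+\ell]$. So each of the four new variables has a single tight bound on this interval. These four equations define an affine subspace on which $o=i$. On it, the old inequalities are those of $\M$, translated by $(i\Delta,iT)$. All remaining inequalities are strict at the copied points, by (ii). Hence the copied vertices are simple, and their improving edges keep their endpoints. The translate of $R$ is therefore a round, whose set consists of $y'\ge0$ and these four bounds.

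\smallskip\noindent\emph{The transitions consist of rounds.}
We lift the prescribed points and examine the left half of a transition.

Before the sweep we have $\tilde t=\omega$. The variables other than $y$ and $y'$ do not depend on $u$ in $\M$. For $y$ and $y'$, case (T1) with $\delta\le D+4$ occurs only when $\tilde u\in\{\ell+1,\ell+2\}$, and Proposition~\ref{prop:mask}(c) applies there. So the early variables have the tight bounds $H^+$ and $h_1^+,\dots,h_r^+$. Each late variable has one tight old bound, which stays the same until its window begins. Also by~(c), the first step after the translate of $R$ gives up exactly one tight inequality, and it gains the tent of $x_D$.

At the corners of the swept cube, all late variables are in case (T2), and all early variables are in case (T1) with $\delta_a<\delta$. By (C3), Lemma~\ref{lem:sweep} applies. Its set $H$ consists of $H^+$, the first tents of the late variables, and one bound for each of $\xi,\xi',\zeta,\zeta'$. The facet $t_j=\beta_j^i-1$ corresponds to $h_j^+$, and the facet $t_j=\beta_j^i$ corresponds to the second tent of $p_j$. The two facets on which $u$ is constant correspond to the two neighboring bounds of $\zeta$. So the sweep is a round.

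After the sweep we have $\tilde t=\omega+\1$. By (C3), each early variable has only its bound from $H^+$ tight until its window begins. Both tents of each spare are tight.

We conclude that at the remaining points of the path, and at the two ends of the sweep, the tight inequalities are the following:
\begin{itemize}
\item one bound for each variable;
\item $r$ further bounds, namely the $h_j^+$ before the sweep and the second tents after it;
\item one further bound for the unique variable that has a kink or the end of a window at the current value of $u$.
\end{itemize}
The variable in the last item passes from one of these two tight bounds to the other as $u$ increases, and nothing else changes. The right half is the mirror image, with $H^-$ and $h_j^-$ in place of $H^+$ and $h_j^+$, and with the two tents of each spare interchanged. The two halves are joined by the step from the kink of $\xi$ at $\mu_i$ to the kink of $\xi'$ at $\mu_i+1$. During this step all $x_a$ are in case (T2), so the change of $o$ does not affect the tight bounds. Hence consecutive points outside the sweeps differ in exactly one tight inequality. By Lemma~\ref{lem:adjacent} they are simple vertices joined by an edge of type $r+1$, and each such edge is a round.

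\smallskip\noindent\emph{Condition} (C1).
In the translates of $R$, the improving edges leave only old inequalities, with the types and reduced costs that they have in $R$. By Proposition~\ref{prop:mask}(b), none of these inequalities is tight at the last vertex of $R$.

In the transitions, old inequalities are left only in the left half, and all of them are tight at the last vertex of $R$. Each is left in the same round of every left half. The local coordinates and the values of $x_1,\dots,x_D$ at corresponding points do not depend on $i$. So the type and the reduced cost do not depend on $i$ either.

Every other inequality is tight on at most one contiguous part of the path. It is left by improving edges of at most one round, namely the one in which the path leaves it for good. Only such inequalities are tight at the lift of $\omega'$. Together with the last statement of Lemma~\ref{lem:sweep}, this proves (C1).

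\smallskip\noindent\emph{Conditions} (C2) \emph{and} (C3).
We regroup the variables. The new clocks are $\xi$, $\xi'$, and the old clocks. The new holders are the old spares and $\zeta$. The new spares are the old holders and $\zeta'$. The remaining variables follow in their old order. Tents and local coordinates involve only the inputs, $\xi$, and $\xi'$. So this order again defines a network, with the same polyhedron and the same lifts, and (C2) holds.

The points $\omega'+\1_J$ have radius $1$ or $2$, so all $x_a$ are in case (T2) there. Neither $\xi$ nor $\xi'$ has a kink at these radii, and the last kink of $\zeta$ is at $\mu_m-2$. Thus (C3) holds at $\omega'$. For $j\le r$ the new $h_j^+$ is the first tent of $p_j$, and $h_{r+1}^+$ is the second to last bound of $\zeta$. The argument at $\alpha'$ is symmetric.

\smallskip\noindent\emph{Counting.}
There are $D+4=6r+2$ variables. A full transition has $2D+11$ steps in $u$, and each of its rounds contains exactly one of them. The path contains $m-1$ full transitions and two parts that together are shorter than one. So the number of rounds is at most $m(2D+12)\le12(r+1)m$.

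Masking added at most $36rm+3$ inequalities. The variables $\xi,\xi',\zeta,\zeta'$ have at most $10m+5$ bounds, and there are $(m+1)(7r-2)$ tents. The total is at most $43rm+8m+7r+6\le58rm$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $k=\lfloor d/7\rfloor\ge2$. Start with Example~\ref{ex:base} and apply Proposition~\ref{prop:repeat} $k-1$ times. This gives a course of rank $k$ with $6k-4$ variables, at most $12km$ rounds, at most $m+3+29mk(k-1)$ inequalities, and length at least $m^k$. Apply Proposition~\ref{prop:mask} and set $y'=0$. The result is a polyhedron in $\R^{7k-2}$ with a uniform graded path of length at least $m^k$, with $K=k+1$ types.

To reach dimension $d$, add at most $8$ nonnegative coordinates and subtract their sum from $\pi_1$. This adds only decreasing rays at the vertices of the path. Finally, intersect with a rational simplex that contains in its interior all vertices of the path and all their improving neighbors. The path remains graded and uniform. The number of inequalities is at most
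\[
m+3+29mk(k-1)+(36km+3)+8+(7k+7)\ \le\ 49mk^2\ \le\ md^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:NW}]
Apply Theorem~\ref{thm:graded} with $m=\lfloor n/d^2\rfloor$, and add inequalities that are nowhere tight until there are $n$ of them. Theorem~\ref{thm:transfer} gives the required LP. The visited vertices are simple by Definition~\ref{def:graded}. By (G1) and (G2), the objective is constant on none of their edges. The rules in Corollary~\ref{cor:NW} are edge-choice rules.
\end{proof}

\section{Limits of the result and questions}\label{sec:questions}

Theorem~\ref{thm:main} bounds the number of steps in terms of $d$ and $n$. It says nothing about the encoding length of the instances: the constants in Section~\ref{sec:constructions} and the numbers supplied by Theorem~\ref{thm:gallai} may be very large. The polytopes may also have non-simple vertices away from the path.

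An edge-choice rule is given neither the position of the current vertex nor the non-improving edges. Both omissions matter in the proof of Theorem~\ref{thm:transfer}, since we control neither of them along the path.

\begin{quest}
Is there an exponential lower bound for all deterministic rules that depend only on $c$, the current vertex, and \emph{all} of its neighbors?
\end{quest}

Our path is followed only if the rule declines the same shortcut exponentially many times. A rule that uses randomness or memory need not do so. For the random-edge rule, Friedmann, Hansen, and Zwick~\cite{FHZ} overcome this by delaying the effect of shortcuts.

\begin{quest}
Does Theorem~\ref{thm:main} extend to rules that assign a probability distribution to the list of improving edges?
\end{quest}

Finally, each transition in Proposition~\ref{prop:repeat} provides a tent for every variable. This is the source of the factor $d^2$.

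\begin{quest}
Are there uniform graded paths of length $2^{\Omega(d)}$ on $d$-polytopes with $O(d)$ facets?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AZ} N.~Amenta and G.~M. Ziegler, \emph{Deformed products and maximal shadows of polytopes}, in Advances in Discrete and Computational Geometry, Contemp. Math. 223, AMS, 1999, 57--90.

\bibitem{AC} D.~Avis and V.~Chv\'atal, \emph{Notes on Bland's pivoting rule}, Math. Programming Stud. 8 (1978), 24--34.

\bibitem{Black} A.~E. Black, \emph{Exponential lower bounds for many pivot rules for the simplex method}, Math. Program. (2026); arXiv:2403.04886.

\bibitem{BDLS} A.~E. Black, J.~A. De~Loera, N.~L\"utjeharms, and R.~Sanyal, \emph{The polyhedral geometry of pivot rules and monotone paths}, arXiv:2201.05134 (2022).

\bibitem{BX} A.~E. Black and L.~Xue, \emph{Any proof of polynomial Hirsch must be completely incoherent}, arXiv:2607.11628 (2026).

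\bibitem{CW} Y.~Chen and A.~Wiebe, \emph{Non-realizability of 4091 topological prismatoids}, arXiv:2611.38348 (2026).

\bibitem{DLMM} Y.~Disser, G.~Loho, M.~Maat, and N.~Mosis, \emph{Lower bounds for ranking-based pivot rules}, STACS 2026; arXiv:2512.16684.

\bibitem{DM} Y.~Disser and N.~Mosis, \emph{A unified worst case for classical simplex and policy iteration pivot rules}, ISAAC 2023.

\bibitem{FHZ} O.~Friedmann, T.~D. Hansen, and U.~Zwick, \emph{Subexponential lower bounds for randomized pivoting rules for the simplex algorithm}, STOC 2011, 283--292.

\bibitem{GS} D.~Goldfarb and W.~Y. Sit, \emph{Worst case behavior of the steepest edge simplex method}, Discrete Appl. Math. 1 (1979), 277--285.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{Jer} R.~G. Jeroslow, \emph{The simplex algorithm with the pivot rule of maximizing criterion improvement}, Discrete Math. 4 (1973), 367--377.

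\bibitem{Kal} G.~Kalai, \emph{Upper bounds for the diameter and height of graphs of convex polyhedra}, Discrete Comput. Geom. 8 (1992), 363--372.

\bibitem{KK} G.~Kalai and D.~J. Kleitman, \emph{A quasi-polynomial bound for the diameter of graphs of polyhedra}, Bull. Amer. Math. Soc. 26 (1992), 315--316.

\bibitem{KM} V.~Klee and G.~J. Minty, \emph{How good is the simplex algorithm?}, in Inequalities III, Academic Press, 1972, 159--175.

\bibitem{Lar} D.~G. Larman, \emph{Paths on polytopes}, Proc. London Math. Soc. (3) 20 (1970), 161--178.

\bibitem{Mur} K.~G. Murty, \emph{Computational complexity of parametric linear programming}, Math. Programming 19 (1980), 213--219.

\bibitem{Yao} A.~C.-C. Yao, \emph{Should tables be sorted?}, J. ACM 28 (1981), 615--628.

\end{thebibliography}

\end{document}
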